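\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}

\title{The number of unlabeled graphs\\in a hereditary class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The number of unlabeled graphs in a hereditary class}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_n$ and $u_n$ be the numbers of labeled and unlabeled $n$-vertex graphs in a hereditary class. We prove that
$$\frac{\ell_n}{n!}\ \leq\ u_n\ \leq\ C^{\,n}\cdot\max_{0\leq m\leq n}\frac{\ell_m}{m!}$$
for an absolute constant $C$. In particular, every hereditary small class ($\ell_n\leq c^n n!$) is tiny ($u_n\leq 2^{O(n)}$), which answers a question of Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii. The inequality holds at every growth rate, and extends to relational structures of arity at most $r$ with $C=(r+4)^{40}$. It comes from an explicit construction that reduces each structure to an induced substructure with only exponentially many automorphisms. The construction also shows that $\limsup(\ell_n/n!)^{1/n}$ is either $0$ or at least $(r+4)^{-37}$.
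\end{abstract}

\section{Introduction}
\label{sec:intro}

A class of graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. For a class $\C$, let $\ell_n$ be the number of its members with vertex set $[n]=\{1,\dots,n\}$, and let $u_n$ be the number of their isomorphism types. The class is \emph{small} if $\ell_n\leq c^n n!$ for some constant $c$, and \emph{tiny} if $u_n\leq c^n$ for some constant $c$. An $n$-vertex graph $G$ has $n!/|\Aut(G)|$ distinct labelings, so
\begin{equation}
\label{eq:orbit}
\frac{\ell_n}{n!}\ =\ \sum_G\frac{1}{|\Aut(G)|},
\end{equation}
where $G$ ranges over the $u_n$ isomorphism types. This gives the easy bounds
\begin{equation}
\label{eq:easy}
\frac{\ell_n}{n!}\ \leq\ u_n\ \leq\ \ell_n,
\end{equation}
which are a factor $n!$ apart. By the first one, tiny classes are small. Without heredity the converse fails. For instance, the graphs formed by a cubic graph on $n/2$ vertices and $n/2$ isolated vertices have $\ell_n=n^{3n/4}\,2^{O(n)}$ but $u_n\geq n^{n/4}\,2^{-O(n)}$ when $4$ divides $n\geq 8$.

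For the main families of hereditary small classes, tininess was proved later and by a separate argument. Norine, Seymour, Thomas, and Wollan~\cite{NSTW} showed that proper minor-closed classes are small. The unlabeled version is listed as a problem by Klazar~\cite[Problem~2.15]{Klazar}, and was proved by Amini, Fomin, and Saurabh~\cite{AFS}. Classes of bounded twin-width were shown to be small in~\cite{TwII} and tiny in~\cite{TwPerm}. Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii~\cite{Unwieldy}, who constructed tiny classes of unbounded twin-width, raised the question of whether \emph{every} hereditary small class is tiny.

Much has since been learned about hereditary small classes. They have bounded degeneracy if they are closed under subgraphs~\cite{Monotone}, and bounded expansion if they exclude a complete bipartite subgraph~\cite{BDSZ}. Very recently, Sylvester, Zamaraev, and Zhukovskii~\cite{SZZ} proved that they have linear neighborhood complexity. These properties also hold for the subcubic graphs, so they do not imply tininess. To our knowledge the question has remained open.

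In this article we answer it by comparing $u_n$ with $\ell_n/n!$ in an arbitrary hereditary class, small or not. We work with relational structures. Fix an integer $r\geq 2$ and a finite list of relation symbols, each of arity between $1$ and $r$. A \emph{structure} $G$ is a finite vertex set $V(G)$ with a relation for each symbol. Graphs and digraphs are structures with $r=2$, and $r$-uniform hypergraphs are structures of arity $r$. The definitions above carry over, and we count the empty structure, so that $\ell_0=1$.

\begin{theorem}
\label{thm:main}
For every hereditary class of structures of arity at most $r$ and every $n\geq 0$,
\begin{equation}
\label{eq:main}
u_n\ \leq\ (r+4)^{40n}\cdot\max_{0\leq m\leq n}\frac{\ell_m}{m!}.
\end{equation}
In particular, a hereditary class is small if and only if it is tiny.
\end{theorem}

Thus $\max_{m\leq n}u_m$ and $\max_{m\leq n}\ell_m/m!$ always agree up to an exponential factor. Some exponential factor is needed already for forests, where $(\ell_n/n!)^{1/n}\to e$ and $u_n^{1/n}\to 2.955\ldots$~\cite{Otter}. The maximum is needed for the class of edgeless graphs.

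Our second result concerns the possible values of $\gamma=\limsup_n(\ell_n/n!)^{1/n}$. The jumps in the growth of $\ell_n$ were studied for graphs by Balogh, Bollob\'as, and Weinreich~\cite{BBW}, and Laskowski and Terry~\cite{LT} determined the possible growth rates below $n^{(1-o(1))n}$ for relational structures. For minor-closed classes of graphs, Bernardi, Noy, and Welsh~\cite{BNW} showed that $\gamma$ cannot lie in $(0,1)$. We find a jump inside the range $n^{(1-o(1))n}$ for every arity.

\begin{theorem}
\label{thm:jump}
For every hereditary class of structures of arity at most $r$, either $\gamma\geq(r+4)^{-37}$ or $\gamma=0$. In the second case, $u_n\leq 2^{o(n)}$.
\end{theorem}

We read~(\ref{eq:main}) as a lower bound on the number of labeled members, and our count resembles the one used by Baste, Noy, and Sau~\cite{BNS} to count labeled graphs of bounded treewidth. They construct many labeled graphs and bound the number of duplicates, as we do. Their vertices come in blocks, each of which can be recovered from an anchor, and the block size balances the cost of the anchors against the number of permutations inside the blocks. In our setting the analogues of the blocks are families of interchangeable pieces. We cut every long family down to a prescribed length, and a few anchor pieces allow us to restore it. A short length makes the anchors expensive, and a long one leaves too many duplicates. Deleting repeated pieces is itself a familiar device, used for example in kernelization for tree-depth and shrub-depth~\cite{GH}. What we need to prove is that, in an arbitrary structure, it is cheap to reverse and leaves only exponentially many automorphisms.

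Section~\ref{sec:const} describes the construction. In Section~\ref{sec:count} we count the structures that lead to a given output (Subsection~\ref{sub:preimages}), bound the duplicates (Subsection~\ref{sub:dupl}), and deduce both theorems (Subsection~\ref{sub:choice}). Section~\ref{sec:further} discusses the constants and some open questions.

\section{The construction}
\label{sec:const}

We fix an integer parameter $K\geq r+2$, to be chosen in Subsection~\ref{sub:choice}, and set
$$M(s)=Ks^2\qquad\text{for } s\geq 1.$$
In this section we associate with every structure an induced substructure, called a core. Subsection~\ref{sub:def} introduces flowers, which are the families to be cut down. Subsection~\ref{sub:bundles} shows that the relevant flowers do not overlap, and Subsection~\ref{sub:algo} gives the algorithm.

\subsection{Notation and definitions}
\label{sub:def}

Logarithms are in base $2$, and permutations are composed from right to left. The \emph{support} $\supp(g)$ of a permutation $g$ is the set of points that it moves. By a \emph{tuple} of a structure we mean a sequence of at most $r$ vertices, and its \emph{type} is the set of relations that it satisfies. So a permutation of $V(G)$ is an automorphism exactly when it preserves the type of every tuple.

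Let $P_1,\dots,P_m$ be pairwise disjoint subsets of $V(G)$ of size $s$, each with an enumeration $P_i=\{x_{i,1},\dots,x_{i,s}\}$. For $\pi\in S_m$, let $\widehat{\pi}$ be the permutation of $V(G)$ that maps each $x_{i,a}$ to $x_{\pi(i),a}$ and fixes all other vertices. The enumerated sets form a \emph{flower} of \emph{width} $s$, with \emph{petals} $P_1,\dots,P_m$, if $\widehat{\pi}\in\Aut(G)$ for every $\pi\in S_m$. When $\pi$ is a transposition we call $\widehat{\pi}$ a \emph{swap}. Any subfamily of the petals of a flower is again a flower. In a graph, a set of twins is a flower of width $1$, and isomorphic components with $s$ vertices form a flower of width $s$.

A flower of width $s$ is \emph{full} if it has at least $M(s)$ petals, and \emph{oversized} if it has more than $M(s)$ petals. A structure is \emph{$s$-reduced} if it has no oversized flower of width at most $s$, and \emph{reduced} if it has no oversized flower at all. Every structure is $0$-reduced.

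The next two lemmas are our means of finding flowers.

\begin{lemma}
\label{lem:generate}
Pairwise disjoint enumerated sets $P_1,\dots,P_m$ of the same size form a flower in each of the following cases:
\begin{enumerate}
\item[(a)] $\widehat{(1\ i)}$ is an automorphism for all $2\leq i\leq m$;
\item[(b)] $m\geq r+2$ and $\widehat{(1\ 2\ i)}$ is an automorphism for all $3\leq i\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi\mapsto\widehat{\pi}$ is a homomorphism. The transpositions in (a) generate $S_m$, and the $3$-cycles in (b) generate $A_m$. In case (b), let $\pi$ be odd and let $\bar x$ be a tuple. There are two sets $P_j,P_{j'}$ that $\bar x$ does not meet. Then $\pi'=\pi\,(j\ j')$ is even and $\widehat{\pi}(\bar x)=\widehat{\pi'}(\bar x)$, so $\widehat{\pi}$ preserves the type of $\bar x$.\qed
\end{proof}

For $|Z|=1$, the following is the classical commutator argument behind Bochert's bound; see~\cite[Section~3.3]{DM}.

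\begin{lemma}
\label{lem:comm}
Let $\alpha,\beta$ be permutations and let $Z=\supp(\alpha)\cap\supp(\beta)$. If $\alpha(Z)$ and $\beta(Z)$ are both disjoint from $Z$, then $\alpha\beta\alpha^{-1}\beta^{-1}$ is the product of the disjoint $3$-cycles $(z\ \ \alpha(z)\ \ \beta(z))$ over $z\in Z$.
\end{lemma}

\begin{proof}
The set $\alpha(Z)$ lies in $\supp(\alpha)\setminus Z$, so it avoids $\supp(\beta)$. Likewise $\beta(Z)$ avoids $\supp(\alpha)$. Hence $Z$, $\alpha(Z)$, and $\beta(Z)$ are pairwise disjoint. Let $t$ be the product of the transpositions $(z\ \ \alpha(z))$ over $z\in Z$. Since $t$ and $\alpha$ agree on $\supp(\beta)$, we have $\alpha\beta\alpha^{-1}=t\beta t$. The commutator is therefore $t\cdot\beta t\beta^{-1}$, and $\beta t\beta^{-1}$ is the product of the transpositions $(\beta(z)\ \ \alpha(z))$. Multiplying gives the claim.\qed
\end{proof}

\subsection{Grouping the petals into bundles}
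\label{sub:bundles}

An \emph{$s$-petal} of $G$ is a set of vertices that is a petal of some full flower of width $s$.

\begin{lemma}
\label{lem:bundles}
Let $G$ be $(s-1)$-reduced. Then distinct $s$-petals of $G$ are disjoint. Moreover, the set of $s$-petals has a unique partition into classes such that each class, suitably enumerated, is a full flower, and every full flower of width $s$ has all its petals in one class.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be petals of full flowers $\Phi$ and $\Phi'$ of width $s$, and suppose that $Z=P\cap Q$ is not empty. The set $P$ meets at most $s<M(s)$ petals of $\Phi'$, so some petal $Q'$ of $\Phi'$ avoids $P$. Let $\beta$ be the swap of $Q$ and $Q'$ in $\Phi'$. At least $M(s)-2s$ petals $P_i$ of $\Phi$ avoid $Q\cup Q'$, and $P$ is not among them. For each such $P_i$, let $\alpha_i$ be the swap of $P$ and $P_i$ in $\Phi$.

We have $\supp(\beta)\cap\supp(\alpha_i)=Z$, $\beta(Z)\subseteq Q'$, and $\alpha_i(Z)\subseteq P_i$. By Lemma~\ref{lem:comm}, the product of the cycles $(z\ \ \beta(z)\ \ \alpha_i(z))$ over $z\in Z$ is an automorphism. Enumerate $Z$, and transport the enumeration to $\beta(Z)$ and to the sets $\alpha_i(Z)$. There are at least $M(s)-2s+2\geq K\geq r+2$ of these sets, so they form a flower of width $|Z|$ by Lemma~\ref{lem:generate}(b). If $|Z|<s$, then
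$$M(|Z|)\ \leq\ M(s)-K(2s-1)\ \leq\ M(s)-2s,$$
and this flower is oversized, a contradiction. Thus $P=Q$, which proves the first statement.

For $s$-petals $P$ and $Q$, write $P\sim Q$ if $P=Q$ or if some automorphism of order two with support $P\cup Q$ maps $P$ onto $Q$. Suppose that $P,Q,R$ are distinct, that $\tau$ witnesses $P\sim Q$, and that $\tau'$ witnesses $Q\sim R$. Then $\tau\tau'\tau$ witnesses $P\sim R$. So $\sim$ is an equivalence relation, and the petals of any full flower of width $s$ are equivalent. In each class, enumerate one petal and transport its enumeration to the others by such automorphisms. By Lemma~\ref{lem:generate}(a) the class becomes a flower, and it is full because it contains a full flower. Finally, the classes of any partition as in the statement are exactly the inclusion-maximal petal sets of full flowers of width $s$, which gives uniqueness.\qed
\end{proof}

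We call these classes the \emph{$s$-bundles} of $G$. They are determined by $G$, and each of them is determined by any one of its vertices.

\subsection{The algorithm}
\label{sub:algo}

Let $G$ be $(s-1)$-reduced. An \emph{$s$-trim} of $G$ is an induced substructure obtained by keeping exactly $M(s)$ petals of every $s$-bundle and deleting the vertices of its other petals. Given an $n$-vertex structure $G$, we proceed as follows.

\begin{enumerate}
\item Set $G_0=G$.
\item For $s=1,\dots,n$, let $G_s$ be an $s$-trim of $G_{s-1}$.
\item Output $G_n$, which we call a \emph{core} of $G$.
\end{enumerate}

Deleting vertices may create new automorphisms. The next lemma shows that it creates no new flower of width at most $s$. Consequently every step of the algorithm is defined, and every core is reduced.

\begin{lemma}
\label{lem:trim}
Let $G$ be $(s-1)$-reduced and let $H$ be an $s$-trim of $G$. Then $H$ is $s$-reduced, and the $s$-bundles of $H$ are exactly the families of petals kept from the $s$-bundles of $G$.
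\end{lemma}

\begin{proof}
Let $g\in\Aut(H)$ move at most $2s$ vertices, and extend $g$ to $V(G)$ by fixing the deleted vertices. We claim that $g\in\Aut(G)$.

Let $\bar x$ be a tuple of $G$, and consider an $s$-bundle in which $\bar x$ meets $j$ deleted petals. At least $M(s)-2s-(r-j)\geq j$ kept petals of this bundle avoid both $\supp(g)$ and $\bar x$. Swap the $j$ deleted petals with $j$ of these kept petals, and do the same in every bundle. The product $h$ of all these swaps is an automorphism of $G$, and $h(\bar x)$ is a tuple of $H$. Also, $h$ commutes with $g$, since their supports are disjoint. Hence the tuples
$$\bar x,\qquad h(\bar x),\qquad gh(\bar x)=hg(\bar x),\qquad g(\bar x)$$
all have the same type, which proves the claim.

Applying the claim to swaps, we see from Lemma~\ref{lem:generate}(a) that every flower of $H$ of width at most $s$ is a flower of $G$. So $H$ is $(s-1)$-reduced, and every full flower of $H$ of width $s$ consists of kept petals of a single $s$-bundle of $G$. In particular, such a flower is not oversized. Conversely, the kept petals of each $s$-bundle of $G$ form a full flower of $H$. The lemma follows.\qed
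\end{proof}

\section{Counting the structures}
\label{sec:count}

A core of a member of a hereditary class belongs to the class, and so do all its labelings. We have to bound how many structures share a core, and how many labelings of a core coincide.

\subsection{Number of structures with a given core}
\label{sub:preimages}

Let $H$ be an $s$-trim of an $(s-1)$-reduced structure $G$. Enumerate the petals of each $s$-bundle of $G$ so that it is a flower, and choose $r$ of its kept petals to be its \emph{anchors}.

\begin{lemma}
\label{lem:anchors}
The structure $G$ is determined by $H$ together with the following data for each $s$-bundle of $H$: its enumerated anchors, and the set of enumerated petals that were deleted from it.
\end{lemma}

\begin{proof}
The data determine $V(G)$. In each bundle, the anchors and the deleted petals form a flower of $G$ whose enumerations are known. A tuple $\bar x$ meets at most $r$ petals of this flower, so some permutation of its petals sends those met by $\bar x$ to anchors. Doing so in every bundle gives a known automorphism of $G$ that maps $\bar x$ to a tuple of $H$. This determines the type of $\bar x$.\qed
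\end{proof}

For a given bundle of $H$, the number of choices for the enumerated anchors is at most
$$a_s=\big(M(s)\cdot s!\big)^r.$$

\begin{proposition}
\label{prop:preimages}
Up to isomorphism, at most $K^{3(r+2)n/K}$ structures on $n$ vertices have a core isomorphic to a given structure.
\end{proposition}

\begin{proof}
We undo the algorithm one step at a time. Fix $s$ and an $s$-reduced structure $H$. Let $B_s(H)$ be the number of isomorphism types of $(s-1)$-reduced structures with at most $n$ vertices that have an $s$-trim isomorphic to $H$. Suppose that $B_s(H)>0$. The number $k$ of $s$-bundles of $H$ satisfies $k\leq n/(Ks^3)$, since the bundles are disjoint and have $sM(s)$ vertices each.

By Lemma~\ref{lem:anchors}, each of these types is determined by the enumerated anchors and by the number of deleted petals in each bundle. These $k$ numbers are non-negative and add up to at most $n-k$, so there are at most $\binom{n}{k}$ choices for them. The function $k\mapsto(ena_s/k)^k$ is increasing on $(0,n]$, and therefore
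$$B_s(H)\ \leq\ \binom{n}{k}a_s^k\ \leq\ \big(eKs^3a_s\big)^{n/(Ks^3)}\ \leq\ \big(Ks^{2s}\big)^{(r+2)n/(Ks^3)}.$$
The last step uses $a_s\leq(Ks^{2s})^r$ and $eKs^3\leq(Ks^{2s})^2$. The bound also holds when $k=0$.

The logarithm of the product of these bounds over all $s\geq 1$ is
$$\frac{(r+2)n}{K}\sum_{s\geq 1}\left(\frac{\log K}{s^3}+\frac{2\log s}{s^2}\right)\ \leq\ \frac{(r+2)n}{K}\left(\frac32\log K+3\right).$$
As $K\geq 4$, this is at most $3(r+2)(n/K)\log K$.\qed
\end{proof}

\subsection{Duplicates among the labelings of a core}
\label{sub:dupl}

Each labeled copy of a core $G$ arises from exactly $|\Aut(G)|$ labelings. The aim of this subsection is the following bound.

\begin{proposition}
\label{prop:aut}
Every reduced structure $G$ on $n$ vertices satisfies $|\Aut(G)|\leq(K+2)^{37n}$.
\end{proposition}

The closest result that we know is due to Kempe, Pyber, and Shalev~\cite{KPS}, who bound the order of a permutation group in terms of the smallest support of a non-identity element. A reduced structure may have automorphisms with supports of all sizes, so we need a different argument. It descends through orbits and systems of imprimitivity, as in the algorithms of Luks~\cite{Luks} and Babai~\cite{Babai}, and uses three published theorems. For a group $\Gamma$ acting on a set, $\Gamma x$ denotes the orbit of $x$ and $\Gamma_x$ its stabilizer.

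\begin{theorem}[Praeger and Saxl~\cite{PS}]
\label{thm:PS}
A primitive subgroup of $S_d$ that does not contain $A_d$ has order at most $4^d$.
\end{theorem}

\begin{theorem}[see {\cite[Theorem~5.2A]{DM}}]
\label{thm:index}
For $d\geq 10$, every proper subgroup of $A_d$ of index less than $\binom{d}{2}$ is the stabilizer in $A_d$ of a point.
\end{theorem}

Let $\Gamma$ be a permutation group on a finite set $\Omega$, and let $\varphi\colon\Gamma\to S_d$ be a homomorphism with $\varphi(\Gamma)\supseteq A_d$. A point $x\in\Omega$ is \emph{affected} if $\varphi(\Gamma_x)\not\supseteq A_d$. The next result is the Unaffected Stabilizers Theorem. Its proof in~\cite{Babai} relies on the classification of finite simple groups.

\begin{theorem}[Babai~\cite{Babai}]
\label{thm:babai}
In this situation, if $d>\max\{8,\,2+\log|\Omega|\}$, then the image under $\varphi$ of the pointwise stabilizer of the set of unaffected points contains $A_d$.
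\end{theorem}

Set $d_0=(K+2)^3$, and note that $d_0\geq 216$. We first show that a large alternating quotient that affects few vertices forces an oversized flower.

\begin{lemma}
\label{lem:giant}
Let $\Gamma\leq\Aut(G)$ and let $O$ be a largest orbit of $\Gamma$. Suppose that $\Gamma$ preserves a partition of $O$ into $d\geq d_0$ parts, and that the action $\varphi\colon\Gamma\to S_d$ on the parts satisfies $\varphi(\Gamma)\supseteq A_d$. Let $W$ be the set of affected vertices. If $|W|<d^{4/3}$, then $G$ is not reduced.
\end{lemma}

\begin{proof}
The set $W$ is $\Gamma$-invariant. It contains $O$, because $\varphi(\Gamma_x)$ fixes a part whenever $x\in O$. So every orbit has size less than $d^{4/3}$.

\smallskip
\emph{Step 1: the pointwise stabilizer $\Lambda$ of $V(G)\setminus W$ in $\Gamma$ satisfies $\varphi(\Lambda)\supseteq A_d$.}
Let $O'$ be an orbit outside $W$. The map $\varphi$ factors through the group induced by $\Gamma$ on $O\cup O'$, and the unaffected points of this group are those of $O'$. Since $d>2+\log(2d^{4/3})$, Theorem~\ref{thm:babai} shows that the pointwise stabilizer of $O'$ in $\Gamma$ has an image containing $A_d$. This stabilizer is normal in $\Gamma$. If two normal subgroups $N_1,N_2$ have images containing $A_d$, then
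$$\varphi(N_1\cap N_2)\ \supseteq\ \varphi([N_1,N_2])\ \supseteq\ [A_d,A_d]\ =\ A_d.$$
Intersecting over all orbits $O'$ outside $W$ completes this step.

\smallskip
\emph{Step 2: there is a partition $W_1,\dots,W_d$ of $W$ with $g(W_i)=W_{\varphi(g)(i)}$ for all $g\in\Gamma$ and all $i$.}
For $x\in W$, the group $\varphi(\Gamma_x)\cap A_d$ is a proper subgroup of $A_d$, of index at most $|\Gamma x|<d^{4/3}<\binom d2$. By Theorem~\ref{thm:index}, it is the stabilizer of a unique point $i(x)\in[d]$. Since $\Gamma_{g(x)}=g\Gamma_xg^{-1}$, we have $i(g(x))=\varphi(g)(i(x))$. So we may take $W_i=\{x\in W\mid i(x)=i\}$.

These sets have a common size $s=|W|/d<d^{1/3}$. As $d^{1/3}\geq K+2$, it follows that
\begin{equation}
\label{eq:dlarge}
d\ >\ (K+2)s^2.
\end{equation}

\emph{Step 3: construction of the flower.}
By Bertrand's postulate there is an odd prime $p$ with $s<p\leq 2s+1$. Note that $d>6s\geq 2p$. Every $p$-cycle $c\in S_d$ is even, so it has a preimage $g\in\Lambda$. Replacing $g$ by a suitable power, we may assume that its order is a power of $p$ and that still $\varphi(g)=c$. If $c$ fixes $i$, then $g$ preserves $W_i$, and it acts trivially on $W_i$ because $|W_i|<p$. Hence $\supp(g)$ is exactly the union of the sets $W_i$ with $i\in\supp(c)$.

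Let $\alpha$ be such a preimage of $(1\ 2\ \cdots\ p)$. For each $j$ with $p<j\leq d$, let $\beta_j$ be such a preimage of a $p$-cycle that maps $1$ to $j$ and whose support meets $[p]$ only in $1$. Then
$$\supp(\alpha)\cap\supp(\beta_j)=W_1,\qquad\alpha(W_1)=W_2,\qquad\beta_j(W_1)=W_j.$$
By Lemma~\ref{lem:comm}, the product of the cycles $(z\ \ \alpha(z)\ \ \beta_j(z))$ over $z\in W_1$ is an automorphism. Enumerate $W_1$, and transport the enumeration to $W_2$ by $\alpha$ and to each $W_j$ by $\beta_j$. By~(\ref{eq:dlarge}), the number of these sets is
$$d-p+2\ >\ (K+2)s^2-2s\ \geq\ M(s)\ \geq\ r+2.$$
By Lemma~\ref{lem:generate}(b) they form a flower of width $s$, and this flower is oversized.\qed
\end{proof}

We can now prove Proposition~\ref{prop:aut}. The idea is to pay for each quotient of the group with the orbits that split when we pass to its kernel.

\begin{proof}[of Proposition~\ref{prop:aut}]
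Let $\theta=1-2^{-1/8}$, and for $\Gamma\leq\Aut(G)$ define
$$w(\Gamma)=\sum_{x\in V(G)}\left(1-|\Gamma x|^{-1/8}\right).$$
We prove by induction on $|\Gamma|$ that
\begin{equation}
\label{eq:potential}
|\Gamma|\ \leq\ d_0^{\,w(\Gamma)/\theta}.
\end{equation}
This is enough, since $w(\Gamma)\leq n$ and $3/\theta<37$.

The trivial group satisfies~(\ref{eq:potential}). Otherwise, let $O$ be a largest orbit of $\Gamma$, and choose a $\Gamma$-invariant partition of $O$ into $d\geq 2$ parts with $d$ minimum. The action $\varphi\colon\Gamma\to S_d$ on the parts is primitive, and its kernel $N$ is a proper subgroup of $\Gamma$. By the induction hypothesis for $N$, it suffices to prove that $|\varphi(\Gamma)|\leq d_0^{\,\Delta/\theta}$, where
$$\Delta\ =\ w(\Gamma)-w(N)\ =\ \sum_{x\in V(G)}\left(|Nx|^{-1/8}-|\Gamma x|^{-1/8}\right).$$
Every term of this sum is non-negative. Since $N$ is normal, its orbits inside $\Gamma x$ have equal sizes. So if $N$ is not transitive on $\Gamma x$, then $|\Gamma x|\geq 2|Nx|$, and the term of $x$ is at least $\theta\,|Nx|^{-1/8}$. We distinguish two cases.

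\smallskip
\emph{Case 1: $d<d_0$ or $\varphi(\Gamma)\not\supseteq A_d$.}
Then $|\varphi(\Gamma)|\leq d_0^{\,d}$, either because $d!\leq d_0^{\,d}$ or by Theorem~\ref{thm:PS}. Let $b=|O|/d$ be the size of the parts. The group $N$ is not transitive on $O$, and $|Nx|\leq b$ for $x\in O$. Hence $\Delta\geq\theta\,db\cdot b^{-1/8}\geq\theta d$, as required.

\smallskip
\emph{Case 2: $d\geq d_0$ and $\varphi(\Gamma)\supseteq A_d$.}
Let $W\supseteq O$ be the set of affected vertices. As $G$ is reduced, Lemma~\ref{lem:giant} gives $|W|\geq d^{4/3}$. For $x\in W$, the group $N$ is not transitive on $\Gamma x$, since otherwise $\Gamma=N\Gamma_x$ and $\varphi(\Gamma_x)=\varphi(\Gamma)$. Moreover $|Nx|\leq|O|\leq|W|$. Hence
$$\Delta\ \geq\ \theta\,|W|^{7/8}\ \geq\ \theta\,d^{7/6}.$$
Applying $t\leq 2^t$ with $t=d^{1/6}$ gives $d\leq 64^{\,d^{1/6}}$. Therefore
$$|\varphi(\Gamma)|\ \leq\ d^{\,d}\ \leq\ 64^{\,d^{7/6}}\ \leq\ d_0^{\,\Delta/\theta},$$
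which completes the induction.\qed
\end{proof}

\subsection{Choosing $K$}
\label{sub:choice}

Let $\C$ be a hereditary class, and let $\rho_m$ be the number of isomorphism types of reduced $m$-vertex members of $\C$. By~(\ref{eq:orbit}) and Proposition~\ref{prop:aut},
\begin{equation}
\label{eq:reduced}
\rho_m\ \leq\ (K+2)^{37m}\cdot\frac{\ell_m}{m!}.
\end{equation}
Every $n$-vertex member of $\C$ has a core, which is a reduced member of $\C$ with at most $n$ vertices. Proposition~\ref{prop:preimages} now gives, for every integer $K\geq r+2$,
\begin{equation}
\label{eq:tradeoff}
u_n\ \leq\ K^{3(r+2)n/K}\cdot\sum_{m=0}^{n}(K+2)^{37m}\cdot\frac{\ell_m}{m!}.
\end{equation}
The first factor is the cost of restoring the deleted petals, and its base tends to $1$ as $K$ grows. The factor $(K+2)^{37m}$ is the cost of the duplicates, and it increases with $K$.

\begin{proof}[of Theorem~\ref{thm:main}]
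Take $K=r+2$ in~(\ref{eq:tradeoff}), and write $q=(r+4)^{37}$. We have $\sum_{m=0}^nq^m\leq(q+1)^n$ and $(r+2)^3(q+1)\leq(r+4)^{40}$, which gives~(\ref{eq:main}). If $\ell_m\leq c^mm!$ for all $m$, where $c\geq 1$, then $u_n\leq\big((r+4)^{40}c\big)^n$. So small implies tiny, and the converse follows from~(\ref{eq:easy}).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:jump}]
Take $K=r+2$. If $\rho_m\geq 1$ for infinitely many $m$, then~(\ref{eq:reduced}) gives $\gamma\geq(r+4)^{-37}$. Assume from now on that every reduced member of $\C$ has at most $n_0$ vertices. We show that $\gamma=0$.

First, every $n_0$-reduced member $G$ of $\C$ is reduced. If not, run the algorithm on $G$. Some step deletes a vertex, and the last such step $s$ satisfies $s>n_0$. The core is then $G_s$, which contains a bundle with $sM(s)>n_0$ vertices, a contradiction.

Let $L_s(x)$ be the exponential generating function of the labeled $s$-reduced members of $\C$. We have just seen that $L_{n_0}$ is a polynomial. By Lemmas~\ref{lem:trim} and~\ref{lem:anchors}, a labeled $(s-1)$-reduced member of $\C$ is determined by an $s$-reduced member $H$ on a subset of the labels, together with two items for each $s$-bundle of $H$. The first is one of at most $a_s$ choices of enumerated anchors. The second is a set of disjoint ordered lists of $s$ further labels, and such sets have exponential generating function $e^{x^s}$. Since $H$ has at most $|V(H)|$ bundles, we obtain
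$$L_{s-1}(x)\ \leq\ L_s\big(x\cdot a_s\cdot e^{x^s}\big)\qquad\text{for all }x\geq 0.$$
By downward induction on $s$, the series $L_0(x)=\sum_n\ell_nx^n/n!$ converges for every $x\geq 0$. That is, $\gamma=0$.

Finally, suppose that $\gamma=0$. For every fixed $K$, the sum in~(\ref{eq:tradeoff}) is bounded independently of $n$, so $\limsup_nu_n^{1/n}\leq K^{3(r+2)/K}$. Letting $K$ tend to infinity gives $u_n\leq 2^{o(n)}$.\qed
\end{proof}

\section{Concluding remarks and open questions}
\label{sec:further}

We have not tried to optimize the exponents $40$ and $37$, but both constants must depend at least linearly on $r$. For $r\geq 3$, an $r$-uniform \emph{loose path} is a sequence of edges of size $r$ in which consecutive edges share one vertex and all other pairs are disjoint. Consider the hereditary class of disjoint unions of loose paths and isolated vertices, with each edge given one of $q$ colors. An uncolored loose path with $k\geq 2$ edges has $k(r-1)+1$ vertices and $2\,(r-1)!^{\,2}\,(r-2)!^{\,k-2}$ automorphisms. The exponential formula then gives
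$$\gamma=\big(q/(r-2)!\big)^{1/(r-1)}.$$
For $q=1$ this is asymptotic to $e/r$, so the gap in Theorem~\ref{thm:jump} shrinks with $r$. For $q=(r-2)!$ we have $\gamma=1$, while there are at least $q^k/2$ non-isomorphic colored paths with $k$ edges. So the base in Theorem~\ref{thm:main} must be at least $(1-o(1))\,r/e$. We do not know whether a base linear in $r$ suffices.

The theorems apply to the finite substructures of any countably infinite homogeneous structure in a finite relational language. There, $u_n$ and $\ell_n$ count the orbits of the automorphism group on $n$-element sets and on sequences of $n$ distinct points, respectively. Thus the first number is at most exponential if and only if the second is at most $c^nn!$ for some $c$.

For graphs, it would be interesting to find the best constant in Theorem~\ref{thm:main}. Write $\widetilde{\gamma}=\limsup_nu_n^{1/n}$. We have shown that $\gamma\leq\widetilde{\gamma}\leq 6^{40}\max\{1,\gamma\}$ for every hereditary small class of graphs. Does $\widetilde{\gamma}/\gamma$ tend to $1$, uniformly over such classes, as $\gamma$ tends to infinity?

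For graphs, Theorem~\ref{thm:jump} can probably also be derived from M\"ahlmann's description of the classes of bounded shrub-depth by forbidden induced subgraphs~\cite{Mahlmann}, so its main interest lies in higher arity. Our proof shows that $\gamma>0$ forces $\ell_n\geq(r+4)^{-37n}\,n!$ for infinitely many $n$. We leave open whether a bound of this form must hold for all sufficiently large $n$.

\end{document}
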